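\documentclass[a4paper,10pt]{article}
\usepackage[DIV9]{typearea}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathcal R}
\newcommand\U{\mathcal U}
\newcommand\red{\twoheadrightarrow}
\newcommand\mato{\twoheadrightarrow^{m}}
\newcommand\pato{\twoheadrightarrow^{p}}
\newcommand\pll{\rightrightarrows}
\newcommand\cons{\mathbin{:}}

\title{When is Infinitary Term Graph Rewriting Complete?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bahr showed that infinitary term graph rewriting is sound for left-linear systems and, under partial order convergence, complete for orthogonal ones. Under metric convergence, completeness fails in general. We prove soundness for all systems and, for systems with a binary constructor, give exact criteria for completeness. Our main result is that a weakly orthogonal system is complete under strong metric convergence iff every term has a greatest reduct, or equivalently iff any countably many reducts of a term have a common reduct. For arbitrary left-linear systems, no criterion in terms of the underlying term rewriting system exists. Under strong partial order convergence we characterise completeness for all systems; for left-linear ones it is equivalent to infinitary confluence. We also show that metric completeness can fail for a single orthogonal rule.
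\end{abstract}

\section*{Introduction}

An implementation of term rewriting by \emph{term graph rewriting} should be \emph{sound}: each graph reduction should unravel to a term reduction. It should also be \emph{complete}. As the copies of a shared subterm cannot be rewritten separately, completeness asks only that each term reduction can be extended to one whose result is reached by graph rewriting. For finite reductions, Barendregt et al.~\cite{BEGKPS} proved completeness with respect to normal forms for weakly orthogonal systems. Kennaway et al.~\cite{KKSV94} treated cyclic graphs in orthogonal systems, and found that completeness breaks down for infinite graph reductions.

Bahr~\cite{B11} introduced two calculi of infinitary term graph rewriting, based on a metric (strong $m$-convergence) and on a partial order (strong $p$-convergence), and proved both sound for left-linear systems. He noted that the counterexample of Kennaway et al.\ applies to $m$-convergence but has infinitely many rules, and asked about finite systems. In~\cite{B12} he proved that orthogonal systems are complete for $p$-convergence. For $m$-convergence he obtained completeness with respect to normal forms in normalising orthogonal systems. The compression theorem of~\cite{B17} allows one to drop the assumption that the whole system is normalising. These completeness results do not cover overlapping rules, and in the metric calculus they do not cover terms without a normal form.

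In this paper, we first remove left-linearity from the soundness theorems (Theorem~\ref{thm:sound}). We then determine which systems are complete for $p$-convergence (Theorem~\ref{thm:p}). Our main result concerns $m$-convergence: a weakly orthogonal system is complete iff every term has a \emph{greatest reduct}, that is, a reduct to which all its other reducts reduce (Theorem~\ref{thm:m}). Rules may be collapsing, there may be infinitely many of them, and term graphs and right-hand sides may be cyclic or infinite. In both criteria, necessity requires a binary constructor in the signature, and sufficiency does not.

The metric criterion answers Bahr's question negatively with a single rule (Example~\ref{ex:one}). Its proof also gives completeness with respect to normal forms for all infinitarily confluent weakly orthogonal systems (Corollary~\ref{cor:nf}). The criterion cannot be extended to all left-linear systems, nor replaced by another condition on terms: we exhibit a complete and an incomplete system that unravel to the same term rewriting system (Proposition~\ref{prop:no}).

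The difficulty in the metric calculus is convergence. A node close to the root may also occur at infinitely many deep positions. A term reduction can perform more and more steps on these copies, whereas a graph reduction must eventually stop contracting the node. We therefore identify a class of terms, called \emph{opaque}, which may be redexes forever but whose contraction is never needed to evaluate the surrounding term.

\section{Preliminaries}

We use the framework of~\cite{B11} and recall the parts that we need.

\subsection{Infinitary Term Rewriting}

Terms are finite or infinite trees over a countable signature $\Sigma$ with finite arities. \emph{Partial} terms may also contain the constant $\bot$; the others are \emph{total}. A rule $l\to r$ of a term rewriting system (TRS) has a finite non-variable left-hand side and a possibly infinite right-hand side. It is \emph{collapsing} if $r$ is a variable. The \emph{pattern} of a redex consists of the positions matched by non-variable positions of $l$. Two redexes \emph{overlap} if their patterns meet. A left-linear TRS is \emph{weakly orthogonal} if its critical pairs are trivial, that is:
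\begin{equation}
\text{contracting either of two overlapping redexes gives the same term.}\tag{WO}
\end{equation}

We write $s\mato t$ for a strongly $m$-convergent reduction: at each limit ordinal the terms converge in the usual metric and the depths of the steps tend to infinity. Such a reduction has finitely many steps at each depth. In a left-linear TRS it can be \emph{compressed} to one of length at most $\omega$ with the same endpoints~\cite{KKSV95,KV03}.

The \emph{context} of a step is its source with the redex replaced by $\bot$. In a strongly $p$-convergent reduction $s\pato t$ of partial terms, the term at each limit ordinal is the limit inferior of the preceding contexts, in the order in which $\bot$ approximates every term. This limit inferior always exists. Confluence of $\mato$ and of $\pato$ is called \emph{$m$-confluence} and \emph{$p$-confluence}.

We use two standard facts without mention. Strongly $m$-convergent reductions of subterms at pairwise disjoint positions, performed in order of depth, form a strongly $m$-convergent reduction. Conversely, in either mode, a reduction with no step at a proper prefix of $\pi$ restricts to a reduction of the subterm at $\pi$. The following principle is also standard, cf.~\cite{EHHPS}.

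\begin{lemma}[coinduction]\label{lem:coind}
Let $B$ be a relation on terms such that $s\mathrel B f(t_1,\dots,t_k)$ implies $s\mato f(s_1,\dots,s_k)$ for some $s_i$ with $s_i\mathrel B t_i$. Then $s\mathrel B t$ implies $s\mato t$.
\end{lemma}
\begin{proof}
In round $d=0,1,\dots$, apply the hypothesis at the finitely many positions of length $d$. The steps of this round have depth at least $d$, and afterwards the term agrees with $t$ up to depth $d$.
\end{proof}

\subsection{Infinitary Term Graph Rewriting}

For a node $n$ of a graph $G$, let $\U_G(n)$ be the term obtained by unravelling $G$ from $n$. A \emph{term graph} $g$ is a graph with a root from which all nodes are reachable, taken up to isomorphism, and $\U(g)$ is the unravelling from the root. The \emph{positions} of a node are the paths to it from the root, and its \emph{depth} is their least length. Terms are identified with term graphs that are trees.

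A rule $\rho$ of a term graph rewriting system (GRS) $\R$ is a graph with two roots $v_l,v_r$. Its left-hand side, the part reachable from $v_l$, is finite and contains the unique node for each variable of $\rho$; the node $v_l$ is not a variable. Unravelling from $v_l$ and $v_r$ gives a term rule $l\to r$, and these rules form the TRS $\U(\R)$. The rule $\rho$ is \emph{left-linear} if its left-hand side is a tree. In that case it matches at $n$ iff $\U_G(n)$ is an instance of $l$. We call $\R$ \emph{(weakly) orthogonal} if its rules are left-linear and $\U(\R)$ is (weakly) orthogonal. A \emph{constructor} is a symbol that labels the root of no left-hand side.

A step $G\to H$ \emph{contracting} $n$ starts from a matching $\phi$ of the left-hand side of $\rho$ with $\phi(v_l)=n$. Adding fresh copies of the other nodes of $\rho$ gives a graph $G_1$ and extends $\phi$ to all of $\rho$, preserving labels and successors of non-variable nodes. With $n'=\phi(v_r)$ and $\sigma(x)=\U_G(\phi(x))$ we have
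\[
\U_G(n)=l\sigma,\qquad \U_{G_1}(n')=r\sigma .
\]
If $n'=n$, then $H=G_1$. Otherwise $H$ arises from $G_1$ by redirecting all edges ending in $n$ to $n'$ and deleting $n$. The \emph{descendant} of $n$ is $n^*=n'$, and $m^*=m$ for all other nodes. We use the same notation for finite reductions.

In a term graph, the new root is the descendant of the old one, and unreachable nodes are removed. In finite reductions we may postpone this removal. Steps at unreachable nodes do not affect the reachable part and can be omitted afterwards.

The relations $\mato$ and $\pato$ on term graphs are defined as for terms, using the metric and the partial order of~\cite{B11}. The context of a step is obtained by turning the contracted node into a leaf $\bot$. We need the following results from~\cite[Sections~2 and 4--8]{B11}.
\begin{enumerate}[(G1)]
\item A reduction of length $\omega$ in which the depths of the contracted nodes tend to infinity is strongly $m$-convergent.
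\item On total terms and term graphs, the strongly $m$-convergent reductions are the strongly $p$-convergent reductions that stay total, including their limit.
\item The limit of a convergent sequence is its limit inferior. Unravelling preserves limits and limits inferior.
\item The limit inferior of a sequence has label $f\in\Sigma$ at $\pi$ iff the labels at all prefixes of $\pi$ are eventually defined and constant, the one at $\pi$ being $f$. Two of its positions lead to the same node iff they eventually do so in the sequence.
\end{enumerate}

The following is the weak completeness property of~\cite{KKSV94,B11}. Terms and term graphs are total for $m$ and partial for $p$.

\begin{definition}[completeness]
Let $x\in\{m,p\}$. A GRS $\R$ is \emph{$x$-complete} if, whenever $\U(g)\red^x t$ in $\U(\R)$, there is a term graph $h$ with $g\red^x h$ and $t\red^x\U(h)$. It is \emph{complete for normal forms} if, whenever $\U(g)\mato t$ for a normal form $t$, there is an $h$ with $g\mato h$ and $\U(h)=t$.
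\end{definition}

\section{Terms vs.\ Term Graphs}

\subsection{Soundness}

In~\cite{KKSV94,B11}, a graph step is unravelled to a complete development, which is where left-linearity enters. Coinduction avoids this.

\begin{lemma}[single steps]\label{lem:step}
Let $G\to H$ be a step in any GRS, with $n$ and $G_1$ as above.
\begin{enumerate}[(i)]
\item For each node $m\ne n$ of $G_1$, we have $\U_{G_1}(m)\mato\U_H(m)$ without root steps.
\item We have $\U_G(n)\mato\U_H(n^*)$ by a reduction that starts with a root step.
\end{enumerate}
In particular, $\U_G(m)\mato\U_H(m^*)$ for every node $m$ of $G$.
\end{lemma}
\begin{proof}
The nodes of $G$ have the same unravelling in $G$ and $G_1$. If $n'=n$, then $H=G_1$ and $l\sigma=r\sigma$, so both claims hold.

Let $n'\ne n$, and relate $\U_{G_1}(m)$ to $\U_H(m^*)$ for all nodes $m$ of $G_1$. For $m\ne n$ these terms have the same root symbol and related arguments. For $m=n$, the step $l\sigma\to r\sigma$ leads to the case $m=n'$. So Lemma~\ref{lem:coind} applies. Its conclusion for the successors of $m$ gives (i). The step $l\sigma\to r\sigma$ followed by (i) for $n'$ gives (ii).
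\end{proof}

The passage to limits follows~\cite{B11}.

\begin{theorem}[soundness]\label{thm:sound}
In every GRS, $g\mato h$ implies $\U(g)\mato\U(h)$, and $g\pato h$ implies $\U(g)\pato\U(h)$. If all graph steps have depth at least $d$, the term steps can be chosen to have depth at least $d$.
\end{theorem}
\begin{proof}
Consider one step $g_\iota\to g_{\iota+1}$ at a node $n$, with context $c_\iota$. Let $Q$ be the set of prefix-minimal positions of $n$. The terms $\U(g_\iota)$, $\U(g_{\iota+1})$ and $\U(c_\iota)$ differ only in their subterms at $Q$, which are $\U_{g_\iota}(n)$, $\U_{g_{\iota+1}}(n^*)$ and $\bot$, respectively. Performing the reduction of Lemma~\ref{lem:step}(ii) at each position in $Q$ gives a non-empty reduction $S_\iota\colon\U(g_\iota)\mato\U(g_{\iota+1})$, with $\bot$ treated as an ordinary constant. It is also strongly $p$-convergent, since its contexts have the same limits as its terms.

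No step of $S_\iota$ has smaller depth than $n$. All its contexts lie above $\U(c_\iota)$ in the order, and for each $\pi\in Q$ one of them has $\bot$ at $\pi$. Hence their greatest lower bound is $\U(c_\iota)$.

Concatenate the $S_\iota$, and let $\lambda$ be a limit stage of the graph reduction. In the metric case, the depths of the term steps before this stage tend to infinity. So the terms converge, and their limit is $\lim_{\iota\to\lambda}\U(g_\iota)=\U(g_\lambda)$ by (G3). In the partial order case, the contexts of all $S_\iota$ with $\beta\le\iota<\lambda$ have the same greatest lower bound as the $\U(c_\iota)$ with $\beta\le\iota<\lambda$. Such tails are cofinal, so the limit inferior is $\liminf_{\iota\to\lambda}\U(c_\iota)=\U(g_\lambda)$, again by (G3).
\end{proof}

\subsection{A Necessary Condition for Completeness}

A single node can stand for infinitely many copies of a term. Completeness therefore implies a strong form of confluence.

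\begin{lemma}[common reducts]\label{lem:test}
Let $x\in\{m,p\}$, and let $\R$ be an $x$-complete GRS with a binary constructor. If $s\red^x t_i$ for all $i<\omega$, then there is a term $u$ with $t_i\red^x u$ for all $i$.
\end{lemma}
\begin{proof}
Write the constructor as an infix colon. Let $g$ have a root with this label, whose first successor is the root of the tree $s$ and whose second successor is itself. Then
\[
\U(g)=s\cons s\cons\cdots\;\red^x\; t_0\cons t_1\cons\cdots=t .
\]
Take $h$ with $g\red^x h$ and $t\red^x\U(h)$. The root of $g$ is never contracted, and its loop survives limits by (G3) and (G4). Thus $\U(h)=u\cons u\cons\cdots$ for some $u$. The reduction from $t$ never contracts one of the displayed constructors, so it restricts to reductions $t_i\red^x u$.
\end{proof}

\section{Strong $p$-Convergence}

Bahr~\cite{B12} derives $p$-completeness of orthogonal systems from normalisation of term graphs and confluence of terms. We show that the conditions needed for this argument are also necessary. We include a proof of normalisation, as we need a bound on the length.

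\begin{lemma}[normalisation, cf.~\cite{B12}]\label{lem:norm}
In every GRS, each partial term graph has a strongly $p$-convergent reduction of length at most $\omega$ to a normal form.
\end{lemma}
\begin{proof}
Go through a list in which every element of $\mathbb N^*$ occurs infinitely often. Contract the node at the listed position whenever it exists and is a redex. If only finitely many steps occur, the last graph is a normal form.

Otherwise let $h$ be the limit inferior of the contexts, and suppose that $h$ has a redex at $\pi$. As left-hand sides are finite, this is witnessed by finitely many labels from $\Sigma$ and finitely many pairs of positions leading to the same node. By (G4), these witnesses are present in almost all contexts, and hence in almost all graphs of the reduction. So the node at $\pi$ is eventually always a redex and never contracted, contrary to the construction.
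\end{proof}

\begin{theorem}[$p$-completeness]\label{thm:p}
A GRS $\R$ with a binary constructor is $p$-complete iff
\begin{enumerate}[(P1)]
\item $\U(\R)$ is $p$-confluent, and
\item every partial term that is reducible in $\U(\R)$ is reducible by the unravelling of a left-linear rule of $\R$.
\end{enumerate}
With or without a binary constructor, (P1) and (P2) imply that $\R$ is $p$-complete and complete for normal forms.
\end{theorem}
\begin{proof}
Assume (P1) and (P2), and let $\U(g)\pato t$. Take $g\pato h$ from Lemma~\ref{lem:norm}. By (P2), $\U(h)$ is a normal form. Soundness and (P1) give $t\pato\U(h)$. If $g$ is total and $t$ is a total normal form, then $\U(h)=t$. The graph reduction has length at most $\omega$ and total endpoints, so it is total. Hence $g\mato h$ by (G2).

Conversely, let $\R$ be $p$-complete. Lemma~\ref{lem:test} gives (P1). Let $u$ be a term to which no left-linear rule applies. A left-hand side that is not a tree cannot match in a tree, so $u$ is a normal form of $\R$. By completeness, $u\pato t$ in $\U(\R)$ implies $t\pato u$.

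Suppose that $u$ is reducible in $\U(\R)$. Among all steps of all reductions from $u$, choose one whose position $\pi$ is shortest. There is a reduction $u\pato u$ containing this step. Repeating it $\omega$ times leads to a term $t$ with $\bot$ at $\pi$, because $\pi$ is contracted cofinally often and its proper prefixes never are. In reductions from $u$, a $\bot$ at $\pi$ is permanent, by the choice of $\pi$. Since $t\pato u$, the term $u$ and all its reducts have $\bot$ at $\pi$. Then there is no step at $\pi$, a contradiction.
\end{proof}

For left-linear systems (P2) always holds, so the criterion is just $p$-confluence. Orthogonal systems are $p$-confluent~\cite{B14}.

\section{Strong $m$-Convergence}

From now on all terms and term graphs are total, and we write $\red$ for $\mato$. A \emph{greatest reduct} of $s$ is a reduct $u$ of $s$ such that $s\red t$ implies $t\red u$. A term is \emph{root-stable} if none of its reducts is a redex. In Sections~\ref{sec:par}--\ref{sec:main}, $\R$ is a weakly orthogonal GRS.

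\subsection{Parallel Steps}\label{sec:par}

A \emph{parallel step} $s\pll t$ contracts a possibly empty or infinite set of redexes at pairwise disjoint positions. It is \emph{finite} if this set is. The next lemma is due to Endrullis et al.~\cite[Section~6]{EGHKO}. We recall the argument.

\begin{lemma}[parallel moves]\label{lem:strip}
If $s\red t$ and $s\pll s'$, then $t\pll t'$ and $s'\red t'$ for some $t'$.
\end{lemma}
\begin{proof}
Compress the reduction to $s=s_0\to s_1\to\cdots$. Starting from the given parallel step, define sets $P_i$ of disjoint redexes of $s_i$, whose contraction gives $s_i'$. If the $i$-th step overlaps a member of $P_i$, then by (WO) it has the effect of contracting that member. Remove the member, so that $s'_{i+1}=s'_i$. Otherwise let $P_{i+1}$ be the set of residuals of $P_i$. These are disjoint, and $s'_i\pll s'_{i+1}$ by contracting the residuals of the step. This settles finite reductions.

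For length $\omega$, fix $d$. Once all steps are deeper than $d$, the finite set of members of $P_i$ of depth at most $d$ can only shrink, so it becomes constant. Let $e$ bound the depths of their left-hand sides. A later step deeper than $d+e$ has only residuals deeper than $d$. Hence $s'_0\pll s'_1\pll\cdots$ converges strongly to some $t'$. The redexes that eventually stay in $P_i$ are disjoint redexes of $t$. Contracting them gives $t'$, because the result up to depth $d$ depends only on those of depth at most $d$ and on the term up to depth $d+e$.
\end{proof}

Finite parallel steps can be overtaken in the graph without contracting any further nodes.

\begin{lemma}[lifting]\label{lem:lift}
Let $\U_G(n)\pll t$ contract a finite set $P$ of positions. There is a finite reduction from $G$ to a graph $H$ with $t\red\U_H(n^*)$ that contracts only nodes of $G$ reached from $n$ along paths in $P$, each at most once.
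\end{lemma}
\begin{proof}
Omit from $P$ all redexes whose contraction changes nothing. Let $K_0$ be the set of nodes at the remaining positions, and choose a matching rule for each. By (WO) the choice does not affect $t$. For $m,m'\in K_0$, write $m\rhd m'$ if $m'$ occurs at a non-root pattern position of the redex at $m$. Contracting an occurrence of $m$ then has the same effect as contracting an occurrence of $m'$ strictly below it.

If $m$ lay on a $\rhd$-cycle, contracting an occurrence of $m$ would have the same effect as arbitrarily deep steps, and so would change nothing. Thus $\rhd$ is acyclic. By moving the positions in $P$ downwards, we may assume that they lead to nodes in
\[
K=\{m\in K_0\mid \text{there is no $m'$ with $m\rhd m'$}\}.
\]
No node of $K$ occurs at a non-root pattern position of a node of $K$. Hence we can contract the nodes of $K$ one after another, each with its chosen rule. Let $H$ be the result.

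For every node $m$, including those created on the way, put $T(m)=\U_H(m^*)$. If $m$ has label $f$ and successors $m_1,\dots,m_k$, put $T'(m)=f(T(m_1),\dots,T(m_k))$. For $m\notin K$ we have $T'(m)=T(m)$.

Let $m\in K$ be contracted with a rule $\rho$ unravelling to $l\to r$, and with extended matching $\phi$. Put $\tau(x)=T(\phi(x))$. We claim that
\begin{equation}\label{eq:lift}
T'(m)=l\tau\to r\tau\red T(m).
\end{equation}
For each non-variable node $v\ne v_l$ of $\rho$, the node $\phi(v)$ is not in $K$. This gives the equality. For the last reduction, apply Lemma~\ref{lem:coind} to the identity together with the pairs $(\U_\rho(v)\tau,\,T(\phi(v)))$ for the nodes $v$ of $\rho$. For variables, the two terms are equal. For other $v\neq v_l$, they have the same root symbol and related arguments. For $v_l$, the step $l\tau\to r\tau$ leads to the pair for $v_r$, since $T(\phi(v_l))=T(\phi(v_r))$. Here $v_r\ne v_l$, because trivial steps were omitted. This proves \eqref{eq:lift}.

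Finally, let $\pi$ lead from $n$ to $m$ in $G$ and have no proper prefix in $P$. We show $t|_\pi\red T(m)$. If $\pi$ is not a prefix of a member of $P$, this is Lemma~\ref{lem:step}. For the finitely many other $\pi$ we use induction from the longest to the shortest. If $\pi\in P$, then $t|_\pi=r\sigma$ with $\sigma(x)\red\tau(x)$ for all $x$ by Lemma~\ref{lem:step}, and \eqref{eq:lift} applies. Otherwise $t|_\pi\red T'(m)$ by the claim for the arguments, and $T'(m)\red T(m)$. The empty position gives the lemma.
\end{proof}

\subsection{Types and Settled Terms}\label{sec:types}

From here up to and including Proposition~\ref{prop:reach}, we also assume that $\U(\R)$ is $m$-confluent.

Two terms are \emph{convertible}, written $s\approx t$, if they have a common reduct. This is an equivalence relation. Replacing subterms at disjoint positions by convertible terms gives a convertible term.

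\begin{definition}[type, settled term]
Let $\approx_0$ be $\approx$. Let $s\approx_{d+1}t$ if $s=f(s_1,\dots,s_k)$ and $t=f(t_1,\dots,t_k)$ with $s_i\approx_d t_i$ for all $i$.
\begin{enumerate}[(i)]
\item A set $W$ of terms is \emph{open} if for each $t\in W$ there is a $d$ such that $W$ contains all $s\approx_d t$.
\item The \emph{type} of a term is its $\approx_1$-class.
\item A term $t$ is \emph{settled} if every term convertible to $t$ reduces to a term of the type of $t$.
\end{enumerate}
\end{definition}

Each $\approx_{d+1}$ refines $\approx_d$. A term stays in its $\approx_d$-class under reductions with steps at depth at least $d$, and under replacement of disjoint subterms at depth at least $d$ by convertible ones. In particular, the type changes only at root steps. We extend $\approx_d$ pointwise to substitutions. Then $\sigma\approx_d\tau$ implies $r\sigma\approx_d r\tau$ for every $r$, and $\sigma\approx\tau$ implies $r\sigma\approx_1r\tau$ if $r$ is not a variable.

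Being settled depends only on the type. A term whose reducts all have its type is settled; this includes root-stable terms. Convertible root-stable terms have the same type.

\begin{lemma}[greatest reducts]\label{lem:great}
If all subterms of $u$ are settled, then every $s\approx u$ reduces to $u$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:coind} to the pairs $(s,t)$ with $s\approx t$ and $t$ a subterm of $u$.
\end{proof}

Our aim is thus to make every node of a term graph settled. Collapsing rules need separate attention, since they may turn a settled term into an unsettled one. A \emph{collapsing context} $C$ is obtained from the left-hand side of a rule $l\to x$ by making $x$ a hole and instantiating the other variables, which we call \emph{side variables}. We write $C^\omega$ for the tower $C[C[\cdots]]$. The next proof adapts the counterexample to confluence in~\cite{KKSV95}.

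\begin{lemma}[collapsing redexes]\label{lem:coll}
Every tower $C^\omega$ is settled. Any two convertible collapsing redexes have the same type.
\end{lemma}
\begin{proof}
Every reduct of $C^\omega$ has the form $C_0[C_1[\cdots]]$, where each $C_i$ arises from $C$ by reducing the instances of side variables. Indeed, a step in such a term either lies in one of those instances, or overlaps the redex of some $C_i$ and then deletes $C_i$ by (WO). The form is preserved at limits, because the patterns of any finitely many initial contexts are eventually left alone. As $C_1[C_2[\cdots]]\approx C^\omega$, each such reduct has the type of $C[C^\omega]=C^\omega$. So $C^\omega$ is settled.

For collapsing contexts $C$ and $D$, the term $C[D[C[D[\cdots]]]]$ reduces to both $C^\omega$ and $D^\omega$. These towers therefore have a common reduct. In particular, all collapsing rules have the same root symbol.

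Suppose that some collapsing rule has a side variable. Instantiate it by arbitrary terms $a$ and $b$ to get $C$ and $D$. A common reduct of the towers contains a common reduct of $a$ and $b$. So all terms are convertible, types are determined by root symbols, and we are done.

Otherwise collapsing contexts are finite and towers reduce only to themselves. Hence $C^\omega=D^\omega$ for all $C,D$. This term has a unique infinite branch, which passes through both holes. So we may assume $D=C[E]$ for a context $E$. Now $D[x]$ rewrites at the root to both $x$ and $E[x]$, and (WO) gives $D=C$. Finally, $C[s]\approx C[t]$ implies $s\approx t$ and thus $C[s]\approx_1C[t]$.
\end{proof}

\subsection{Rigid and Opaque Terms}

We now single out the subterms that need not be contracted. Their role resembles that of meaningless terms~\cite{KOV}, but we may only exchange them for convertible terms. The definition is coinductive, because whether a term can be relied on to stay root-stable depends on which of its subterms may be exchanged.

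\begin{definition}[rigid, opaque]\label{def:rigid}
A term is \emph{eligible} if it is settled or convertible to a settled collapsing redex. A set $Y$ of terms is \emph{stable} if
\begin{enumerate}[(S1)]
\item no member of $Y$ is a redex;
\item $Y$ is open and closed under $\red$;
\item $Y$ is closed under replacing a subterm occurrence $a$ by $b$, whenever $a\approx b$ are eligible and not convertible to any member of $Y$.
\end{enumerate}
A term is \emph{rigid} if it belongs to a stable set. It is \emph{opaque} if it is eligible and not convertible to a rigid term.
\end{definition}

Enlarging $Y$ leaves fewer pairs $a,b$ to consider in (S3), so unions of stable sets are stable. Thus the rigid terms form a stable set. They are root-stable and hence settled. By the definitions of eligible and settled terms, we also have:
\begin{enumerate}[(O1)]
\item being opaque depends only on the type;
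\item a term convertible to an opaque term reduces to an opaque term.
\end{enumerate}

\begin{definition}[robust set]
An \emph{exchange} replaces one occurrence of an opaque subterm, possibly the whole term, by a convertible opaque term. A set of terms is \emph{robust} if it is open and closed under $\red$ and under exchanges. A set of substitutions with a common finite domain is \emph{robust} if it is open for the pointwise relations $\approx_d$ and closed under reductions and exchanges in each component.
\end{definition}

The set of rigid terms is robust. A robust set of terms is also closed under infinitely many simultaneous exchanges at disjoint positions. To see this, first perform all sufficiently deep ones, using openness, and then the finitely many others one by one.

\begin{lemma}[rigid patterns]\label{lem:pattern}
Let $p$ be a finite linear term and $\Theta$ a robust set of substitutions on its variables. Suppose that no $p\tau$ with $\tau\in\Theta$ has a redex at a non-variable position of $p$. Then $(p|_q)\tau$ is rigid for all $\tau\in\Theta$ and all non-variable positions $q$ of $p$.
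\end{lemma}
\begin{proof}
Let $Y$ be the set of these terms. It contains no redex. It is open because $\Theta$ is open and $p$ is finite and linear. In a reduction from a member of $Y$, a first step at a non-variable position of $p|_q$ would contradict the hypothesis, as $\Theta$ is closed under reduction. So there is no such step, and $Y$ is closed under $\red$.

Let $Y'$ be the union of $Y$ and the set of rigid terms. A replacement as in (S3) for $Y'$ is an exchange, so it preserves rigidity. In $(p|_q)\tau$ it must take place inside some $\tau(x)$, since the other subterms belong to $Y$. The result is then in $Y$. Hence $Y'$ is stable.
\end{proof}

A redex at position $\pi$ of $s$ is \emph{pure} if $s$ has no opaque subterm at a prefix of $\pi$ or at a position of the pattern. The following lemma is the core of the proof. It says that the other redexes never help in reaching a robust set.

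\begin{lemma}[impure steps]\label{lem:impure}
Let $W$ be robust, and let $s\to t$ contract a redex that is not pure. If $t\in W$, then $s\in W$.
\end{lemma}
\begin{proof}
Let the redex be $s|_\pi=l\sigma$, with contractum $r\sigma$.

First let $s|_q$ be opaque for a prefix $q$ of $\pi$. By (O2), $t|_q$ reduces to an opaque term $b$. Then $t[b]_q\in W$, and $s$ arises from this term by an exchange.

Now let $s|_q=p\sigma$ be opaque, where $q$ is a pattern position and $p$ is the corresponding subterm of $l$. For a substitution $\tau$ on the variables of $p$, let $\hat\tau$ extend $\tau$ by $\sigma$. Put
\[
\Theta=\{\tau\mid \hat\tau\approx\sigma\text{ and }s[r\hat\tau]_\pi\in W\}.
\]
This set contains the restriction of $\sigma$. It is robust because $W$ is: a reduction or exchange in $\tau(x)$ is performed simultaneously at the occurrences of $x$ in $r$, and $\tau\approx_d\tau'$ implies $s[r\hat\tau]_\pi\approx_d s[r\hat\tau']_\pi$.

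Since $p\sigma$ is not rigid, Lemma~\ref{lem:pattern} gives a $\tau\in\Theta$ such that $p\tau$ has a redex at a non-variable position of $p$. By linearity of $l$,
\[
s':=s[p\tau]_q=s[l\hat\tau]_\pi .
\]
In $s'$, the redex just found overlaps the one at $\pi$. By (WO), contracting it gives $s[r\hat\tau]_\pi\in W$. It lies within the subterm $p\tau$, which is opaque by (O1). So $s'\in W$ by the first case, and $s$ arises from $s'$ by an exchange.
\end{proof}

\begin{lemma}[predecessors]\label{lem:pre}
Let $W$ be robust and $W'=\{s\mid s\pll t\text{ for some }t\in W\}$. Then every $s\in W'$ has a finite parallel step into $W$ that contracts only pure redexes. Moreover, $W'$ is robust.
\end{lemma}
\begin{proof}
As $W$ is open, all sufficiently deep redexes can be omitted from the parallel step. Of the finitely many others, contract the pure ones first. Contracting one of these disjoint redexes changes no type at a prefix or pattern position of another. By (O1), the remaining redexes therefore stay impure. Applying Lemma~\ref{lem:impure} backwards shows that we are in $W$ already after the pure steps.

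Let $s\pll t\in W$ be such a step. Write $s=p\sigma$ and $t=p'\sigma$, where $p\pll p'$ and $p$ is finite and linear. For every $d$, if $e$ is large enough, each $s'\approx_e s$ has the form $p\tau$ with $\tau\approx_d\sigma$. Then $s'\pll p'\tau\approx_d t$. So $W'$ is open. It is closed under $\red$ by Lemma~\ref{lem:strip}.

Finally, let $s'$ arise from $s$ by an exchange. By purity, the exchanged subterm is disjoint from all contracted redexes or lies in the instance of a variable of one of them. Hence $s'\pll t'$, where $t'$ arises from $t$ by simultaneous exchanges. So $t'\in W$ and $s'\in W'$.
\end{proof}

We call a node settled, rigid or opaque if its unravelling in the current graph is. By Lemma~\ref{lem:step}(i), a node keeps its type as long as it is not contracted, and rigid nodes stay rigid.

\begin{proposition}[avoiding opaque nodes]\label{prop:avoid}
Let $\U_G(n)$ be convertible to a member of a robust set $W$. Then there is a finite reduction from $G$ to a graph $H$ with $\U_H(n^*)\in W$ that contracts no opaque node.
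\end{proposition}
\begin{proof}
Put $W_0=W$ and $W_{k+1}=W_k'$. These sets are robust by Lemma~\ref{lem:pre}. Since $W$ is closed under $\red$, there is a reduction from $\U_G(n)$ into $W$. Consider the least index at which it is in $\bigcup_kW_k$. This index is not a successor, by the definition of $W_{k+1}$. It is not a limit, by openness and strong convergence. Thus $\U_G(n)\in W_k$ for some $k$.

We use induction on $k$, the case $k=0$ being trivial. For $k>0$, take a finite parallel step $\U_G(n)\pll t\in W_{k-1}$ contracting pure redexes. Lemma~\ref{lem:lift} gives a finite reduction to a graph $H$ with $t\red\U_H(n^*)$, so $\U_H(n^*)\in W_{k-1}$. The nodes it contracts are not opaque in $G$, and each keeps its type until it is contracted.
\end{proof}

\subsection{Settling a Node}

The set of settled terms need not be robust. To reach it nevertheless, we examine the root steps that change the type.

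\begin{lemma}[non-collapsing root steps]\label{lem:root}
Let $l\to r$ be a non-collapsing rule.
\begin{enumerate}[(i)]
\item If $l\sigma\not\approx_1r\sigma$, then $(l|_q)\sigma$ is rigid for every non-root, non-variable position $q$ of $l$.
\item If $l\sigma$ is settled, then so is $r\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For both claims we may assume $l\sigma\not\approx_1r\sigma$. Let $\tau\approx\sigma$. If $l\tau$ had a redex at a non-root pattern position, (WO) would give
\[
r\sigma\approx_1r\tau\approx_1l\tau\approx_1l\sigma .
\]
So it has none. Lemma~\ref{lem:pattern}, applied to the arguments of $l$ and all substitutions convertible to $\sigma$, gives (i).

If $l\sigma$ is settled, every term convertible to it reduces to some $s\approx_1l\sigma$. Joining the arguments gives a common reduct of $s$ and $l\sigma$ without root steps. By the preceding paragraph, this reduct is $l\tau$ for some $\tau\approx\sigma$. It rewrites to $r\tau\approx_1r\sigma$, which proves (ii).
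\end{proof}

A node is \emph{finished} if it is rigid, or both opaque and settled. A graph step is \emph{admissible} if the contracted node is not finished. Finished nodes are settled and stay finished under admissible steps. Since rigid nodes are not redexes, the reductions of Proposition~\ref{prop:avoid} are admissible.

\begin{lemma}[finishing a node]\label{lem:finish}
If $\U_G(n)$ is convertible to a settled term, then there is a finite admissible reduction from $G$ after which $n^*$ is finished.
\end{lemma}
\begin{proof}
Let $X$ be the $\approx$-class of $\U_G(n)$. If $X$ contains a rigid term, apply Proposition~\ref{prop:avoid} to the set of rigid terms. So assume that it does not.

Suppose that $X$ contains no settled collapsing redex. Then the settled and the opaque terms of $X$ form the same non-empty set $W$. This set is a union of types, so it is open. It is closed under exchanges, at the root by definition and below the root because they preserve the type. It is closed under $\red$ by Lemma~\ref{lem:root}(ii), as a reduction has only finitely many root steps. Apply Proposition~\ref{prop:avoid} to $W$.

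Suppose now that $X$ contains a settled collapsing redex. Then all terms of $X$ are opaque, and all collapsing redexes in $X$ are settled by Lemma~\ref{lem:coll}. Take a reduction from $\U_G(n)$ to a settled term. Up to its first settled term, the type changes finitely often, each time by a root step from an unsettled term. These steps are not collapsing. It therefore suffices to reproduce one such change of type by a finite admissible reduction. So let
\[
\U_G(n)\approx_1l\sigma\not\approx_1r\sigma,
\]
where $l\to r$ is non-collapsing and $l\sigma$ is not settled.

Treat the non-root, non-variable positions $q$ of $l$ in order of length. When $q$ is treated, the node reached from $n$ along $q$ unravels to a term convertible to $(l|_q)\sigma$, because the preceding node has the type of the corresponding subterm of $l\sigma$. The term $(l|_q)\sigma$ is rigid by Lemma~\ref{lem:root}(i). Use Proposition~\ref{prop:avoid} to make the node at $q$ rigid. It then has the type of $(l|_q)\sigma$. These reductions contract neither $n$, which is opaque, nor the nodes already treated, which are rigid.

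In the end, $n$ unravels to $l\tau$ for some $\tau\approx\sigma$. As $n$ is not settled, contracting it by a rule that unravels to $l\to r$ is admissible. In this step $n'\ne n$, since $r\tau\ne l\tau$. By Lemma~\ref{lem:step}(i), $n^*$ has the type of $r\tau$, which is that of $r\sigma$.
\end{proof}

\subsection{Completeness}\label{sec:main}

Finishing the nodes in order of depth now gives a convergent reduction.

\begin{proposition}[reaching a greatest reduct]\label{prop:reach}
Let $\U(\R)$ be $m$-confluent. Let $\mathcal T$ be a union of $\approx$-classes, each containing a settled term, such that the arguments of settled terms in $\mathcal T$ are in $\mathcal T$. If $\U(g)\in\mathcal T$, then there is a reduction $g\red h$ of length at most $\omega$ such that $\U(h)$ is a greatest reduct of $\U(g)$.
\end{proposition}
\begin{proof}
We perform admissible steps in rounds $d=0,1,\dots$. Before round $d$, all nodes at positions of length less than $d$ are finished and unravel to terms in $\mathcal T$. These nodes are never contracted again. Hence the finite set of positions of length $d$ no longer changes, and the nodes at these positions unravel to terms in $\mathcal T$. Round $d$ finishes them one after another by Lemma~\ref{lem:finish}.

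Each round is finite, and round $d$ contracts only nodes of depth at least $d$. So the whole reduction is finite or converges by (G1). Let $h$ be its result. If $\pi$ has length $d$, the subterm at $\pi$ is settled after round $d$. By Theorem~\ref{thm:sound}, it reduces to $\U(h)|_\pi$ without root steps. Thus all subterms of $\U(h)$ are settled. Soundness and Lemma~\ref{lem:great} finish the proof.
\end{proof}

We can now prove the main result. Confluence is no longer a standing assumption.

\begin{theorem}[$m$-completeness]\label{thm:m}
For a weakly orthogonal GRS $\R$, the following are equivalent:
\begin{enumerate}[(a)]
\item In $\U(\R)$, any countably many reducts of a term have a common reduct.
\item In $\U(\R)$, every term has a greatest reduct.
\item Every term graph $g$ has a reduction $g\mato h$ of length at most $\omega$ such that $\U(h)$ is a greatest reduct of $\U(g)$.
\end{enumerate}
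These conditions imply that $\R$ is $m$-complete. If $\R$ has a binary constructor, they are equivalent to $m$-completeness.
\end{theorem}
\begin{proof}
Clearly (c) implies (b) and $m$-completeness, and (b) implies (a). Given a binary constructor, $m$-completeness implies (a) by Lemma~\ref{lem:test}.

Assume (a). Then $\U(\R)$ is $m$-confluent. By Proposition~\ref{prop:reach} for the set of all terms, (c) follows once we show that every term $s$ has a settled reduct.

By (WO), the result of a step is determined by its position, so $s$ has only countably many reducts by finite reductions. By compression, every reduct of $s$ has the type of one of these. Thus the types of the reducts of $s$ can be listed as $A_0,A_1,\dots$, possibly with repetitions.

Suppose that none of them consists of settled terms. Then for each $i$ there is a term $t_i\approx s$ with no reduct in $A_i$. Replacing $t_i$ by a common reduct with $s$, we may assume $s\red t_i$. By (a), the $t_i$ have a common reduct. It is a reduct of $s$ that lies in no $A_i$, a contradiction.
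\end{proof}

For normal forms, confluence alone suffices. This is an infinitary counterpart of the completeness theorem of Barendregt et al.~\cite{BEGKPS}.

\begin{corollary}[normal forms]\label{cor:nf}
A weakly orthogonal GRS with an $m$-confluent unravelling is complete for normal forms.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:reach} to the terms convertible to a normal form. Normal forms are settled. A settled term convertible to a normal form has its type, so its arguments are convertible to normal forms. Finally, if a term has a normal form, any greatest reduct equals it.
\end{proof}

Weakly orthogonal TRSs without collapsing rules are $m$-confluent~\cite[Theorem~6.13]{EGHKO}, so the corollary applies to all of them.

For orthogonal systems the criterion of Theorem~\ref{thm:m} takes a more concrete form. A term $u$ is \emph{looping} if $u\red u$ by a reduction that contains a root step.

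\begin{corollary}[orthogonal systems]\label{cor:orth}
An orthogonal GRS $\R$ with a binary constructor is $m$-complete iff $\U(\R)$ is $m$-confluent and every term reduces to a root-stable or a looping term.
\end{corollary}
\begin{proof}
A greatest reduct that is not root-stable is looping. So the conditions are necessary by Theorem~\ref{thm:m}. For sufficiency, by Proposition~\ref{prop:reach}, it is enough to show that a looping term is convertible to a settled one.

If the loop contains a collapsing root step $C[t]\to t$, then $t\red C[t]$. Hence $t\red C^\omega$, which is settled by Lemma~\ref{lem:coll}.

Otherwise let its root steps be $l_i\sigma_i\to r_i\sigma_i$, with $i$ taken modulo their number, and let $A_i$ be the type of $l_i\sigma_i$. Then $r_i\sigma_i\in A_{i+1}$. Each $s\in A_i$ can be joined with $l_i\sigma_i$ without root steps. By orthogonality, the common reduct is $l_i\tau$ with $\tau\approx\sigma_i$. So $s$ reduces into $A_{i+1}$. If $s$ is itself a redex, its pattern also survives in $l_i\tau$. Then $s=l_i\sigma$ with $\sigma\approx\sigma_i$, and its contractum lies in $A_{i+1}$. Thus every reduct of $l_0\sigma_0$ lies in some $A_i$ and reduces into $A_0$. Hence $l_0\sigma_0$ is settled.
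\end{proof}

\subsection{Examples and Limitations}

In this section, each signature contains the binary constructor $\cons$ besides the symbols shown. The first example answers the question of~\cite[Section~8.1]{B11} about finite systems.

\begin{example}\label{ex:one}
Consider the orthogonal GRS with the single rule $f(x)\to f(s(x))$ and a constant $0$. The reducts of $f(s^i(0))$ are the terms $f(s^j(0))$ with $i\le j<\omega$, since all steps are at the root. So the reducts of $f(0)$ have no common reduct, and the system is not $m$-complete. The proof of Lemma~\ref{lem:test} gives a counterexample with three nodes, namely the cyclic list with the entry $f(0)$.

Now add the rule $s(x)\to s(s(x))$. The system is orthogonal and non-collapsing, hence $m$-confluent. Every term $f(t)$ reduces to the looping term $f(s^\omega)$, and every term $s(t)$ reduces to the looping term $s^\omega$. All other terms are root-stable. By Corollary~\ref{cor:orth}, this system is $m$-complete, although $f(0)$ has no normal form.
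\end{example}

By Theorem~\ref{thm:m}, the completeness of a weakly orthogonal GRS with a binary constructor does not depend on the sharing in its right-hand sides. This fails once non-trivial overlaps are allowed. We adapt a familiar example in which a rule needs two different reducts of a shared argument~\cite{KKSV94,Plump}.

\begin{proposition}[no criterion on terms]\label{prop:no}
There are finite left-linear GRSs $\R_1$ and $\R_2$ with the same unravelling, in which every term has a greatest reduct, such that $\R_1$ is $m$-complete and $\R_2$ is not even complete for normal forms.
\end{proposition}
\begin{proof}
Both systems unravel to
\[
a\to b,\qquad f(a,b)\to c,\qquad f(x,y)\to f(a,a).
\]
The last right-hand side has two $a$-nodes in $\R_1$ and a single shared one in $\R_2$.

Let $N(t)$ arise from $t$ by replacing each outermost subterm with root $f$ by $c$, and each remaining $a$ by $b$. The map $N$ is continuous and invariant under steps, hence invariant under $\red$. Since $f(s,t)\to f(a,a)\to f(a,b)\to c$, every term $t$ reduces to $N(t)$. So $N(t)$ is a greatest reduct of $t$.

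In $\R_1$, the same three steps turn any $f$-node into a $c$-node. Treating the $f$-nodes and $a$-nodes of $g$ in order of depth gives a reduction $g\red h$ such that $h$ contains neither symbol. By soundness, $\U(h)=N(\U(h))=N(\U(g))$. So $\R_1$ is $m$-complete.

In $\R_2$, let $g$ be $f(a,a)$ with a shared argument. Its only reducts are $g$ and $f(b,b)$ with a shared argument. But $\U(g)$ reduces to the normal form $c$.
\end{proof}

\section{Discussion}

Both calculi are sound for all systems, and in both, completeness corresponds to a confluence property of terms. For left-linear systems under $p$-convergence, it is enough to join two reducts. For weakly orthogonal systems under $m$-convergence, one has to join countably many. This already produces a greatest reduct, and graph rewriting reaches one in at most $\omega$ steps, whatever the sharing in the start graph and in the rules.

The binary constructor cannot be omitted from the necessity statements. Over a signature of constants every term graph is a term, so completeness is trivial. Yet the system $a\to b$, $a\to c$ is not confluent, and the orthogonal system $a_i\to a_{i+1}$ ($i<\omega$) has no greatest reducts.

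For completeness with respect to normal forms, Theorem~\ref{thm:p} and Corollary~\ref{cor:nf} give sufficient conditions only. We have not determined whether uniqueness of infinitary normal forms suffices for weakly orthogonal systems.

\begin{thebibliography}{10}

\bibitem{B11}
P.~Bahr. Infinitary term graph rewriting. arXiv:1107.0666, 2011.

\bibitem{B12}
P.~Bahr. Infinitary term graph rewriting is simple, sound and complete. In \emph{RTA 2012}, volume 15 of \emph{LIPIcs}, pages 69--84, 2012.

\bibitem{B14}
P.~Bahr. Partial order infinitary term rewriting. \emph{Logical Methods in Computer Science}, 10(2:6), 2014.

\bibitem{B17}
P.~Bahr. B\"ohm reduction in infinitary term graph rewriting systems. In \emph{FSCD 2017}, \emph{LIPIcs}, article 8, 2017.

\bibitem{BEGKPS}
H.P. Barendregt, M.C.J.D. van Eekelen, J.R.W. Glauert, R.~Kennaway, M.J. Plasmeijer, and M.R. Sleep. Term graph rewriting. In \emph{PARLE 1987}, volume 259 of \emph{LNCS}, pages 141--158. Springer, 1987.

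\bibitem{EGHKO}
J.~Endrullis, C.~Grabmayer, D.~Hendriks, J.W. Klop, and V.~van Oostrom. Infinitary term rewriting for weakly orthogonal systems: properties and counterexamples. \emph{Logical Methods in Computer Science}, 10(2), 2014. arXiv:1403.6172.

\bibitem{EHHPS}
J.~Endrullis, H.H. Hansen, D.~Hendriks, A.~Polonsky, and A.~Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. \emph{Logical Methods in Computer Science}, 14(1), 2018.

\bibitem{KKSV94}
R.~Kennaway, J.W. Klop, M.R. Sleep, and F.-J. de Vries. On the adequacy of graph rewriting for simulating term rewriting. \emph{ACM Transactions on Programming Languages and Systems}, 16(3):493--523, 1994.

\bibitem{KKSV95}
R.~Kennaway, J.W. Klop, M.R. Sleep, and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. \emph{Information and Computation}, 119(1):18--38, 1995.

\bibitem{KOV}
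R.~Kennaway, V.~van Oostrom, and F.-J. de Vries. Meaningless terms in rewriting. \emph{Journal of Functional and Logic Programming}, 1999(1), 1999.

\bibitem{KV03}
R.~Kennaway and F.-J. de Vries. Infinitary rewriting. In Terese, \emph{Term Rewriting Systems}, chapter 12, pages 668--711. Cambridge University Press, 2003.

\bibitem{Plump}
D.~Plump. Term graph rewriting. In \emph{Handbook of Graph Grammars and Computing by Graph Transformation}, volume 2, pages 3--61. World Scientific, 1999.

\end{thebibliography}
\end{document}
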